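\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hr}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\zb}{\overline{z}}
\DeclareMathOperator{\ad}{ad}

\title{Cyclic Higgs bundles and Toda fields by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Baraglia's correspondence between cyclic Higgs
bundles and solutions of the affine Toda equations, for every complex simple Lie
algebra and every compact Riemann surface of genus greater than one. The Toda
field is the limit of an iteration which contracts the supremum norm. A Bochner
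identity then shows that the Higgs bundle equations have no other solution.
\end{abstract}


\section{Introduction}

The Higgs bundle equations ask for a metric on a bundle of simple Lie algebras,
whereas the unknown in the affine Toda equations takes values in a Cartan
subalgebra. Aldrovandi and Falqui \cite{ald} noticed that a real solution of the
Toda equations yields a solution of the Higgs bundle equations. Baraglia
\cite{bar} proved the converse for the cyclic Higgs bundles, those in Hitchin's
section for which only the top differential may be non-zero. He deduced that
each such differential determines exactly one Toda field. Our purpose is to
prove both statements using only basic Lie theory and the linear theory of the
scalar Laplacian.\\

Two approaches are already available. Baraglia's begins with the stability of
the Higgs bundles in Hitchin's section \cite{hit92} and the existence theorem of
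Hitchin \cite{hit87} and Simpson \cite{sim}. These provide a metric, which is
shown to be diagonal by means of its uniqueness and Kostant's Coxeter element
\cite{kos}. The symmetry argument is short, and it extends to larger classes of
Higgs bundles \cite{sag}, but all of the analysis is contained in the existence
theorem.

The second approach, which is the closest to ours, is that of Miyatake
\cite{miy}. He solves the Toda equations directly, as a case of a much more
general system of Kazdan--Warner type. His proof establishes the coercivity of a
convex functional and minimizes it over a constrained subset of a Sobolev space.
It then shows that the minimizing sequence is bounded in that space and that the
constrained minimum is a critical point.\\

Like Miyatake we solve the Toda equations first, and we use the same convexity,
but only in the finite dimensional Cartan subalgebra. Relative to a negatively
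curved metric the equations read $\Delta w = N(w)$, where $N$ has positive
definite derivative and points outward on large spheres. For small $\epsilon$
the map $v \mapsto v - \epsilon N(v)$ is therefore a contraction of a large
Euclidean ball. By the maximum principle $(1-\epsilon\Delta)^{-1}$ does not
increase the supremum norm. Iterating the composite of these two maps gives the
solution. No stability condition, functional or compactness theorem in a function
space is needed. Once a diagonal metric has been found, comparing it with an
arbitrary solution proves the converse, and the Coxeter element is not needed
either.\\

The devices we combine are familiar. Iterations of this shape occur in the method
of upper and lower solutions \cite{kaz}, where convergence comes from an ordering
rather than from a contraction. Order methods were applied to Toda systems of
type $A$ in \cite{gue}, \cite{lim}, and Schauder's fixed point theorem in
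\cite{miy2}. Invariant convex sets for elliptic systems go back to Weinberger
\cite{wei}, and the preservation of supremum bounds by time stepping is a
standard theme in numerical analysis \cite{du}. That a short gradient step for a
strongly convex function is a contraction is a basic fact of convex optimization.
The Bochner identity is the usual one behind the uniqueness theorems of
\cite{hit87}, \cite{sim}. What we contribute is the observation that these
suffice for the whole theorem. Apart from the textbook facts recalled in Sections
\ref{algsec} and \ref{glob}, everything is proved below.\\

Section \ref{algsec} fixes the Lie theoretic notation. In Section \ref{higsec} we
define cyclic Higgs bundles and Toda fields and compare their equations. Section
\ref{todsec} contains the contraction argument. In Section \ref{convsec} we prove
uniqueness and arrive at the correspondence, Theorem \ref{main}. We close in
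Section \ref{remsec} with a remark on the symmetries of the solution.


\section{Algebraic preliminaries}\label{algsec}

\subsection{Roots and heights}

The facts in this subsection are standard, see for example \cite{kna}. Let $\g$
be a complex simple Lie algebra of rank $l$, with Killing form $k$, Cartan
subalgebra $\h$ and simple roots $\alpha_1, \dots, \alpha_l$. Let $\delta$ be the
highest root, $M$ its height, and put $\alpha_0 = -\delta$. We write $h_\alpha$
for the coroot of $\alpha$ and $h_i = h_{\alpha_i}$. On the real span $\hr$ of
the coroots $k$ is a Euclidean inner product $\langle\, ,\rangle$, and
\begin{equation}\label{ci}
\langle h_i , v \rangle = c_i\, \alpha_i(v), \qquad c_i = \tfrac{1}{2}|h_i|^2 > 0.
\end{equation}
Half the sum of the positive coroots is an element
\begin{equation*}
x = \sum_{i=1}^l r_i h_i, \qquad r_i > 0,
\end{equation*}
with $\alpha_i(x) = 1$ for $i = 1, \dots, l$. The eigenspaces of $\ad x$ give the
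grading $\g = \bigoplus_{m=-M}^M \g_m$ by height, with $\g_0 = \h$.

A {\em compact anti-involution} of $\g$ is an antilinear involutive automorphism
$\rho$ for which the Hermitian form $H_\rho(u,v) = -k(u,\rho v)$ is positive
definite. The $H_\rho$-adjoint of $\ad u$ is then $-\ad (\rho u)$. We choose root
vectors with $[e_\alpha, e_{-\alpha}] = h_\alpha$ in such a way that
\begin{equation*}
\hat\rho(h_\alpha) = -h_\alpha, \qquad \hat\rho(e_\alpha) = -e_{-\alpha}
\end{equation*}
defines a compact anti-involution. The root space decomposition is orthogonal for
$H_{\hat\rho}$. For $i \neq j$ the difference $\alpha_i - \alpha_j$ is neither
zero nor a root, so
\begin{equation}\label{comm}
[e_{\alpha_i}, e_{-\alpha_j}] = \delta_{ij} h_i, \qquad 0 \le i,j \le l.
\end{equation}

\subsection{Comparing compact real forms}

We include the proof of the following classical fact.

\begin{lem}\label{polar}
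Let $\rho, \rho'$ be compact anti-involutions and define $s$ by
$H_{\rho'}(u,v) = H_\rho(su,v)$. Then $\log s = \ad Y$ for a unique $Y \in \g$,
and $\rho Y = -Y$.
\end{lem}
\begin{proof}
The operator $s$ is positive and self-adjoint for $H_\rho$. By invariance of $k$
it equals the automorphism $\rho\rho'$. The bracket of its $a$-eigenspace and its
$b$-eigenspace thus lies in the $ab$-eigenspace, which says that $\log s$ is a
derivation. As $\g$ is simple, $\log s = \ad Y$ for a unique $Y$, and the
self-adjointness of $\log s$ gives $\rho Y = -Y$.
\end{proof}


\section{Cyclic Higgs bundles and Toda fields}\label{higsec}

\subsection{The Higgs bundle equations}

From now on $\Sigma$ is a compact connected Riemann surface of genus greater than
one, with canonical bundle $K$. Consider the holomorphic bundle of Lie algebras
\begin{equation*}
E = \bigoplus_{m=-M}^M E_m, \qquad E_m = \g_m \otimes K^m.
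\end{equation*}
A holomorphic coordinate $z$ trivializes $K^m$ by $dz^m$, and so identifies the
fibres of $E$ with $\g$. All local formulas refer to this trivialization.

For $q \in H^0(\Sigma, K^{M+1})$, possibly zero, the {\em cyclic Higgs bundle}
$(E,\Phi_q)$ has the Higgs field $\Phi_q \in H^0(\Sigma, E \otimes K)$ given by
\begin{equation*}
\Phi_q = \phi\, dz, \qquad
\phi = \sum_{i=1}^l \sqrt{r_i}\, e_{-\alpha_i} + q\, e_{-\alpha_0}.
\end{equation*}
Here we also write $q$ for the local coefficient of the differential.

By a {\em metric} we mean a smooth family $\rho$ of compact anti-involutions on
the fibres of $E$. This is the same as a reduction of the structure group from
the adjoint group of $\g$ to a maximal compact subgroup. Let $\nabla$ be the
Chern connection of $H_\rho$, and put $\theta = \ad \phi$. In the adjoint
representation, which is faithful, the Higgs bundle equation
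$F_A + [\Phi_q,\Phi_q^*] = 0$ reads
\begin{equation}\label{hbe}
[\nabla_z, \nabla_{\zb}] + [\theta, \theta^*] = 0,
\end{equation}
where $\theta^* = -\ad(\rho\phi)$ is the adjoint of $\theta$. We call $\rho$
{\em harmonic} if (\ref{hbe}) holds.

\subsection{From Toda fields to metrics}

\begin{defn}
A {\em real Toda field} assigns to each holomorphic coordinate $z$ a smooth
$\hr$-valued function $\Omega$ on its domain, in such a way that
\begin{equation}\label{trans}
\Omega' = \Omega + \log|dz/dz'|\; x
\end{equation}
on the overlap with a second coordinate $z'$. The {\em affine Toda equations} for
the pair $(\Omega,q)$ are
\begin{equation}\label{toda}
2\Omega_{z\zb} = \sum_{i=1}^l r_i\, e^{2\alpha_i(\Omega)} h_i
 + |q|^2 e^{2\alpha_0(\Omega)} h_0.
\end{equation}
\end{defn}

Taking values in $\hr$ is the reality condition $\hat\rho(\Omega) = -\Omega$ of
\cite{bar}. The rule (\ref{trans}) makes $e^{2\alpha_i(\Omega)}|dz|^2$
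independent of the coordinate for $i \ge 1$, as is required there. (The rule
printed in the arXiv version of \cite{bar} needs a change of sign for this.)

To a real Toda field we attach the compact anti-involutions
\begin{equation*}
\rho_\Omega = e^{\ad\Omega}\,\hat\rho\, e^{-\ad\Omega} = e^{2\ad\Omega}\hat\rho,
\qquad
H_{\rho_\Omega}(u,v) = H_{\hat\rho}(e^{-2\ad\Omega}u, v).
\end{equation*}
Passing from $z$ to $z'$ multiplies the component of a section in a root space
$\g_\alpha$ by $(dz/dz')^{\alpha(x)}$, while it multiplies $e^{-2\alpha(\Omega)}$
by $|dz/dz'|^{-2\alpha(x)}$. Hence $\rho_\Omega$ is a metric on $E$. It exchanges
$E_m$ with $E_{-m}$, and it determines $\Omega$ through the lengths of the simple
root vectors. The next computation is the one made in \cite{ald} and \cite{bar}.

\begin{prop}\label{equiv}
The metric $\rho_\Omega$ is harmonic for $(E,\Phi_q)$ if and only if $(\Omega,q)$
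satisfies the affine Toda equations.
\end{prop}
\begin{proof}
The Chern connection is $\nabla_z = \partial_z - 2\ad\Omega_z$,
$\nabla_{\zb} = \partial_{\zb}$, so that
$[\nabla_z,\nabla_{\zb}] = 2\ad\Omega_{z\zb}$. Also $\theta^* = \ad \phi^*$ with
\begin{equation*}
\phi^* = -\rho_\Omega\phi
 = \sum_{i=1}^l \sqrt{r_i}\, e^{2\alpha_i(\Omega)} e_{\alpha_i}
 + \overline{q}\, e^{2\alpha_0(\Omega)} e_{\alpha_0}.
\end{equation*}
By (\ref{comm}), $-[\phi,\phi^*]$ is the right hand side of (\ref{toda}). Since
$\ad$ is injective, (\ref{hbe}) and (\ref{toda}) are equivalent.
\end{proof}


\section{Solving the affine Toda equations}\label{todsec}

\subsection{A global form of the equations}\label{glob}

Let $\Delta$ be the Laplacian of a Riemannian metric on $\Sigma$, with the sign
for which $\Delta u \le 0$ at a maximum of $u$. We use the following linear facts
\cite{aub}, \cite{gil}.
\begin{itemize}
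\item[(L1)] Every smooth function of mean zero is $\Delta u$ for some smooth $u$.
For $\epsilon > 0$ the operator $1 - \epsilon\Delta$ is a bijection of
$C^\infty(\Sigma)$.
\item[(L2)] Let $u$ be continuous, let $0 < \gamma < 1$, and take $\Delta u$ in
the sense of distributions. If $\Delta u$ is bounded then $u \in C^{1,\gamma}$.
If $\Delta u \in C^{n,\gamma}$ then $u \in C^{n+2,\gamma}$.
\end{itemize}

Take any conformal metric on $\Sigma$. Its curvature $\kappa$ has mean
$\kappa_0 < 0$ by Gauss--Bonnet. Solving $\Delta u = \kappa - \kappa_0$ and
multiplying the metric by $e^{2u}$, we get a conformal metric of curvature
$e^{-2u}\kappa_0 < 0$. Write it as $e^{2f}|dz|^2$, so that $f_{z\zb} > 0$.

The functions $fx$ obey (\ref{trans}). Real Toda fields are therefore exactly the
expressions $\Omega = fx + \frac12 w$ with $w : \Sigma \to \hr$ smooth. From here
on we let $\Delta = (2f_{z\zb})^{-1}\partial_z\partial_{\zb}$, which is the
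Laplacian of the metric $8f_{z\zb}|dz|^2$. Dividing (\ref{toda}) by $2f_{z\zb}$
turns it into
\begin{equation}\label{sys}
\Delta w = N(w), \qquad N_p(v) = \sum_{i=0}^l b_i(p)\, e^{\alpha_i(v)} h_i - x
\quad (p \in \Sigma,\ v \in \hr).
\end{equation}
Here $N(w)$ is the function $p \mapsto N_p(w(p))$, and
\begin{equation*}
b_0 = \frac{|q|^2 e^{-2Mf}}{2f_{z\zb}} \ge 0, \qquad
b_i = \frac{r_i\, e^{2f}}{2f_{z\zb}} > 0 \quad (i = 1, \dots, l)
\end{equation*}
are smooth functions defined on all of $\Sigma$.

\subsection{The contraction}

The only nonlinear estimate we need takes place in the Euclidean space $\hr$.

\begin{lem}\label{step}
There are a closed ball $B \subset \hr$ centred at $0$ and constants
$\epsilon > 0$, $0 \le \lambda < 1$ such that for every $p \in \Sigma$ the map
$T_p(v) = v - \epsilon N_p(v)$ sends $B$ into $B$ and is $\lambda$-Lipschitz on
$B$.
\end{lem}
\begin{proof}
Put $t_i = \alpha_i(v)$ and recall that $t_1, \dots, t_l$ are linear coordinates
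on $\hr$. By (\ref{ci}),
\begin{equation*}
\langle N_p(v), v \rangle
 = c_0 b_0\, t_0 e^{t_0} + \sum_{i=1}^l c_i\, t_i\,(b_i e^{t_i} - r_i).
\end{equation*}
The first term is bounded below because $te^t \ge -1$. For $i \ge 1$ the function
$b_i$ lies between two positive constants, so the $i$-th term is bounded below
and tends to $+\infty$ with $|t_i|$, uniformly in $p$. We may thus choose $R > 1$
such that
\begin{equation*}
\langle N_p(v), v\rangle \ge 1 \quad \text{for all } p \text{ and all } |v| \ge R-1.
\end{equation*}
Let $B$ be the ball of radius $R$. The derivative of $N_p$ at $v$ is symmetric
and positive definite, since
\begin{equation*}
\langle dN_p(a), a' \rangle = \sum_{i=0}^l c_i b_i\, e^{t_i}\alpha_i(a)\alpha_i(a').
\end{equation*}
As $\Sigma \times B$ is compact, there are $\mu > 0$ and $C \ge 1$ such that on
this set $|N_p| \le C$ and the eigenvalues of $dN_p$ lie in $[\mu, C]$. Take
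$\epsilon = C^{-2}$ and $\lambda = 1 - \epsilon\mu$.

On $B$ the derivative of $T_p$ is symmetric with eigenvalues in $[0,\lambda]$, and
$B$ is convex, so $T_p$ is $\lambda$-Lipschitz. If $|v| \le R-1$ then
$|T_p v| \le R - 1 + \epsilon C \le R$. If $R - 1 \le |v| \le R$ then
$|T_p v|^2 \le |v|^2 - 2\epsilon + \epsilon^2C^2 < R^2$.
\end{proof}

\begin{prop}\label{exist}
For every $q \in H^0(\Sigma,K^{M+1})$ there is a real Toda field $\Omega$ such
that $(\Omega,q)$ satisfies the affine Toda equations.
\end{prop}
\begin{proof}
Take $B, \epsilon, \lambda$ from Lemma \ref{step}. For $u : \Sigma \to \hr$ put
$\|u\| = \sup_\Sigma |u|$. If $u$ is smooth then at a maximum of $|u|^2$ we have
$\langle \Delta u, u\rangle \le \frac12\Delta|u|^2 \le 0$, and hence
$|u|^2 \le \langle u - \epsilon\Delta u, u\rangle$. It follows that
\begin{equation}\label{max}
\|u\| \le \|(1-\epsilon\Delta)u\|.
\end{equation}
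Starting from $w_0 = 0$, use (L1) to define smooth maps $w_n : \Sigma \to \hr$ by
\begin{equation}\label{iter}
(1 - \epsilon\Delta)\, w_{n+1} = w_n - \epsilon N(w_n).
\end{equation}
The right hand side at $p$ is $T_p(w_n(p))$. By Lemma \ref{step}, (\ref{max}) and
induction, every $w_n$ takes values in $B$. Applying the same two facts to the
difference of consecutive equations gives
\begin{equation*}
\|w_{n+1} - w_n\| \le \lambda\, \|w_n - w_{n-1}\|.
\end{equation*}
So $w_n$ converges uniformly to a continuous map $w$. In the limit (\ref{iter})
becomes $\Delta w = N(w)$ in the sense of distributions, and repeated use of (L2)
shows that $w$ is smooth. We take $\Omega = fx + \frac12 w$.
\end{proof}


\section{From Higgs bundles to Toda fields}\label{convsec}

\subsection{Uniqueness of the metric}

The metric $\rho'$ in the next proposition is arbitrary. In particular it is not
assumed to respect the grading of $E$.

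\begin{prop}\label{uniq}
Suppose that $(\Omega,q)$ satisfies the affine Toda equations. Then every harmonic
metric $\rho'$ for $(E,\Phi_q)$ equals $\rho_\Omega$.
\end{prop}
\begin{proof}
Write $\rho = \rho_\Omega$, which is harmonic by Proposition \ref{equiv}. Let
$\nabla, \nabla'$ be the Chern connections of $\rho, \rho'$, and let
$\theta^*, \theta^\dagger$ be the corresponding adjoints of $\theta$. Give
${\rm Hom}(E,E)$ the Hermitian form induced by $H_\rho$ on the source and
$H_{\rho'}$ on the target. Its Chern connection is $DA = \nabla' A - A\nabla$, and
the operator $\Theta A = \theta A - A\theta$ has adjoint
$\Theta^* A = \theta^\dagger A - A\theta^*$. Left and right multiplications
commute, so (\ref{hbe}) for the two metrics gives
\begin{equation*}
[D_z, D_{\zb}] + [\Theta,\Theta^*] = 0.
\end{equation*}
The identity map $I$ satisfies $D_{\zb} I = 0$ and $\Theta I = 0$. Therefore
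$D_{\zb}D_z I = \Theta\Theta^* I$ and
\begin{equation*}
\partial_{\zb}\partial_z |I|^2
 = |D_z I|^2 + \langle D_{\zb}D_z I, I\rangle = |D_z I|^2 + |\Theta^* I|^2.
\end{equation*}
A subharmonic function on $\Sigma$ is constant, so both terms on the right vanish.
That is, $\nabla' = \nabla$ and $\theta^\dagger = \theta^*$.

Now write $H_{\rho'}(u,v) = H_\rho(su,v)$ and $\log s = \ad Y$ as in Lemma
\ref{polar}. Both Hermitian forms are parallel for $\nabla$, so $s$ is parallel.
Since $\theta^\dagger = s^{-1}\theta^* s$, the operator $s$ commutes with
$\theta^*$ and, being self-adjoint, with $\theta$. It follows that $\log s$ is
parallel and commutes with $\theta$. In particular $Y$ is a holomorphic section of
$E$ with $[Y,\phi] = 0$.

The components of $Y$ in $E_m$ vanish for $m < 0$, because $K^m$ then has negative
degree. They vanish for $m > 0$ too, because $\rho Y = -Y$ and $\rho$ exchanges
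$E_m$ with $E_{-m}$. Thus $Y$ takes values in $\h$. For $i \ge 1$ the coefficient
of $e_{-\alpha_i}$ in $[Y,\phi]$ is now $-\sqrt{r_i}\,\alpha_i(Y)$. So every
simple root vanishes on $Y$, whence $Y = 0$, $s = 1$ and $\rho' = \rho$.
\end{proof}

\subsection{The correspondence}

We can now state the result, which comprises Theorems 5.1 and 5.2 in the arXiv
version of \cite{bar}.

\begin{thm}[Baraglia]\label{main}
Let $\g$ be a complex simple Lie algebra and $\Sigma$ a compact connected Riemann
surface of genus greater than one. For every $q \in H^0(\Sigma, K^{M+1})$:
\begin{itemize}
\item[(i)] there is exactly one real Toda field $\Omega$ such that $(\Omega,q)$
satisfies the affine Toda equations (\ref{toda});
\item[(ii)] the cyclic Higgs bundle $(E,\Phi_q)$ has exactly one harmonic metric,
namely $\rho_\Omega = e^{2\ad\Omega}\hat\rho$.
\end{itemize}
Consequently $(\Omega,q) \mapsto (E,\Phi_q,\rho_\Omega)$ is a bijection from the
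real solutions of the affine Toda equations to the cyclic Higgs bundles equipped
with a solution of the Higgs bundle equations.
\end{thm}
\begin{proof}
Proposition \ref{exist} provides a solution $\Omega$. The metric $\rho_\Omega$ is
harmonic by Proposition \ref{equiv}, and it is the only harmonic metric by
Proposition \ref{uniq}. If $\Omega_1$ is a second solution then $\rho_{\Omega_1}$
is harmonic as well, so $\rho_{\Omega_1} = \rho_\Omega$ and $\Omega_1 = \Omega$.
\end{proof}


\section{Remark on symmetries}\label{remsec}

The additional symmetry of the Toda field found in \cite{bar} can be read off from
the theorem. Let $\nu$ be any automorphism of the Dynkin diagram, acting on $\hr$
by $h_i \mapsto h_{\nu(i)}$. It fixes $x$, $h_0$ and $\alpha_0$, and for $i \ge 1$
we have $r_{\nu(i)} = r_i$ and $\alpha_{\nu(i)}(\nu v) = \alpha_i(v)$. So if
$(\Omega,q)$ solves (\ref{toda}) then $(\nu\Omega,q)$ does too, and Theorem
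\ref{main} gives $\nu\Omega = \Omega$. The Cartan involution $\sigma$ which
defines the split real form in \cite{hit92} acts on $\h$ as a diagram
automorphism. As a special case we therefore recover the identity
$\sigma(\Omega) = \Omega$.


\begin{thebibliography}{99}

\bibitem{ald} E. Aldrovandi, G. Falqui, Geometry of Higgs and Toda fields on
Riemann surfaces, {\em J. Geom. Phys.} {\bf 17} (1995), 25--48.

\bibitem{aub} T. Aubin, {\em Some Nonlinear Problems in Riemannian Geometry},
Springer, 1998.

\bibitem{bar} D. Baraglia, Cyclic Higgs bundles and the affine Toda equations,
{\em Geom. Dedicata} {\bf 174} (2015), 25--42; arXiv:1011.6421.

\bibitem{du} Q. Du, L. Ju, X. Li, Z. Qiao, Maximum bound principles for a class of
semilinear parabolic equations and exponential time differencing schemes,
{\em SIAM Rev.} {\bf 63} (2021), 317--359.

\bibitem{gil} D. Gilbarg, N. S. Trudinger, {\em Elliptic Partial Differential
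Equations of Second Order}, Springer, 2001.

\bibitem{gue} M. A. Guest, C.-S. Lin, Nonlinear PDE aspects of the tt* equations
of Cecotti and Vafa, {\em J. Reine Angew. Math.} {\bf 689} (2014), 1--32.

\bibitem{hit87} N. J. Hitchin, The self-duality equations on a Riemann surface,
{\em Proc. London Math. Soc.} (3) {\bf 55} (1987), 59--126.

\bibitem{hit92} N. J. Hitchin, Lie groups and Teichm\"uller space, {\em Topology}
{\bf 31} (1992), 449--473.

\bibitem{kaz} J. L. Kazdan, F. W. Warner, Curvature functions for compact
2-manifolds, {\em Ann. of Math.} (2) {\bf 99} (1974), 14--47.

\bibitem{kna} A. W. Knapp, {\em Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{kos} B. Kostant, The principal three-dimensional subgroup and the Betti
numbers of a complex simple Lie group, {\em Amer. J. Math.} {\bf 81} (1959),
973--1032.

\bibitem{lim} Q. Li, T. Mochizuki, Complete solutions of Toda equations and cyclic
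Higgs bundles over non-compact surfaces, {\em Int. Math. Res. Not.} (2025), no. 7,
rnaf081.

\bibitem{miy} N. Miyatake, Generalized Kazdan--Warner equations associated with a
linear action of a torus on a complex vector space, {\em Geom. Dedicata}
{\bf 214} (2021), 651--669.

\bibitem{miy2} N. Miyatake, Cyclic Higgs bundles, subharmonic functions, and the
Dirichlet problem, arXiv:2309.08465.

\bibitem{sag} N. Sagman, O. To\v{s}i\'c, On Hitchin's equations for cyclic
$G$-Higgs bundles, arXiv:2410.20853.

\bibitem{sim} C. T. Simpson, Constructing variations of Hodge structure using
Yang--Mills theory and applications to uniformization, {\em J. Amer. Math. Soc.}
{\bf 1} (1988), 867--918.

\bibitem{wei} H. F. Weinberger, Invariant sets for weakly coupled parabolic and
elliptic systems, {\em Rend. Mat.} (6) {\bf 8} (1975), 295--310.

\end{thebibliography}

\end{document}
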